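\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dec}[1]{$#1$-{\sc Decomposition}}
\newcommand{\xc}[1]{$#1$-{\sc Exact-Cover}}
\newcommand{\elc}{{\sc Exact-List-Coloring}}
\newcommand{\rk}{\operatorname{rk}}

\title{Holyer's decomposition problem for multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of partitioning the edges of a given multigraph into copies of a fixed
multigraph $H$. For connected simple graphs $H$ its complexity was determined by Dor and Tarsi,
who proved a conjecture of Holyer. For multigraphs only special cases have been resolved.

We settle the problem for all connected multigraphs $H$. It is polynomially solvable if $H$ is a
path with one or two edges in which all edges carry the same multiplicity, and it is NP-complete
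otherwise. The proof does not rely on the Dor--Tarsi theorem, and yields it as a special case.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Many objects in design theory are partitions of the edges of a large graph into copies of a small
pattern; Steiner triple systems and cycle systems are classical examples. Often a pair of points
has to be covered several times, and the pattern itself may use some pairs more often than others.
Then both the large graph and the pattern are \emph{multigraphs}. For complete host graphs there
is a general existence theory, which even allows directed and colored edges; see Wilson
\cite{Wilson1976}, Lamken \& Wilson \cite{LamWil2000} and Keevash \cite{Keevash2018}.

This paper is about the complexity of the existence question for arbitrary hosts.
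Let $H$ be a fixed loopless multigraph without isolated vertices. An \emph{$H$-decomposition} of a
multigraph $G$ is a partition of $E(G)$ into subgraphs that are isomorphic to $H$. These subgraphs
need not be induced, and parallel edges of $G$ may go to different subgraphs. The problem \dec{H}
asks whether a given multigraph $G$ has an $H$-decomposition. By $P_k$ we denote the path on $k$
vertices. A \emph{multiple} of a simple graph results from replacing every edge by the same number
$\mu\ge1$ of parallel edges.

\subsection*{Known and related results.}
Holyer \cite{Holyer1981} proved in 1981 that \dec{K_n} is NP-complete for $n\ge3$, and raised the
question for general simple graphs $H$. Cohen \& Tarsi \cite{CohTar1991} proved hardness for a large
class of patterns that includes all trees with at least three edges. Dor \& Tarsi \cite{DorTar1997}
finally showed that the problem is NP-complete whenever the simple graph $H$ has a component with
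at least three edges. Bry\'s \& Lonc \cite{BryLon2009} showed that for all other simple graphs $H$
the problem is polynomially solvable on simple inputs.

The multigraph version was taken up by Priesler \& Tarsi \cite{PriTar2004,PriTar2005a,PriTar2005b}.
In \cite{PriTar2005a} they derive NP-completeness results for stars and for stars with multiple
edges, and in \cite{PriTar2005b} they analyze patterns whose underlying simple graph has two edges.
In \cite{PriTar2005b} they also state the expectation that the problem is intractable for every
connected $H$ whose underlying graph has three or more edges. For multiples of simple graphs this
follows at once from \cite{DorTar1997}. The Dor--Tarsi theorem does not cover patterns with unequal
multiplicities, and to our knowledge the general case has remained open. Further hardness results
with multigraph hosts and particular simple patterns are due to Diwan, Dion, Mendell, Plantholt \&
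Tipnis \cite{Diwan2015} and to Cameron \& Horsley \cite{CamHor2018}.

Several ingredients of our proofs have predecessors. Reductions from exact cover by means of modules
that absorb all or none of their connectors are used in \cite{CohTar1991,DorTar1997}, and integer
combinations of copies of $H$ are a basic tool in \cite{Wilson1976}. Controlling a copy of $H$ through
an extremal choice of attachment vertices is familiar from the work of Kirkpatrick \& Hell
\cite{KirHel1983} on vertex partitions. Our reduction for patterns with cycles generalizes the
correspondence between triangle decompositions and Latin square completions that is exploited by
Colbourn \cite{Colbourn1984}.

\subsection*{Our results.}
We confirm the expectation of Priesler \& Tarsi, and we classify all connected patterns.
\begin{itemize}
\item If some component of $H$ is neither a multiple of $P_2$ nor a multiple of $P_3$, then \dec{H} is
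NP-complete. All remaining connected patterns are polynomially solvable.
\item If $H$ contains a cycle of length at least three, then the problem stays NP-complete for inputs
that admit a homomorphism to $H$ (in particular, for bipartite inputs if $H$ is bipartite). For such $H$
the hardness also extends to patterns with directed and colored edges.
\item The theorem of Bry\'s \& Lonc does not carry over to multigraphs (unless P$=$NP): the problem is
NP-complete for the disjoint union of $P_3$ and a triple edge.
\end{itemize}
Apart from this last example, we do not classify the disconnected patterns all of whose components are
multiples of $P_2$ and $P_3$.

Section~\ref{sec:prel} fixes the notation and collects three simple tools. Section~\ref{sec:trees}
proves hardness for patterns whose underlying graph is a tree. Section~\ref{sec:cycles} treats the
patterns with cycles and forms the core of the paper; it replaces all case distinctions on the
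structure of $H$ by three tight counting arguments. Section~\ref{sec:final} discusses the polynomial
cases and assembles the classification.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}
\label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
All multigraphs are finite and loopless. A \emph{bundle} consists of all the edges between two
adjacent vertices, and its size is its \emph{multiplicity}. The \emph{underlying graph} keeps one edge
from every bundle. A \emph{leaf} is a vertex with exactly one neighbor. Degrees and numbers of edges
are always counted with multiplicities, and two parallel edges form a cycle of length~$2$. A multigraph
is \emph{$2$-connected} if it is connected, has at least three vertices, and has no cut vertex; in that
case any two of its edges lie on a common cycle. Every block of a multigraph without isolated vertices
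is either a bundle or $2$-connected.

The members of an $H$-decomposition are called \emph{tiles}. The input lists its edges one by one,
so that \dec{H} lies in NP. In all our reductions the multiplicities are bounded by a constant that
only depends on $H$.

\begin{lemma}
\label{le:component}
Let $C$ be a component of $H$. If \dec{C} is NP-hard, then so is \dec{H}.
\end{lemma}
\begin{proof}
Let $G_0$ be an instance of \dec{C}. We may assume $|E(G_0)|=t\,|E(C)|$ for an integer $t$. Let $G$ be the
disjoint union of $G_0$ and $t$ copies of $H-C$. A $C$-decomposition of $G_0$ clearly yields an
$H$-decomposition of $G$.

For the converse, let $\pi(X)$ denote the maximum number of edge-disjoint copies of $C$ in $X$. As $C$ is
connected, $\pi$ is additive over disjoint unions. An $H$-decomposition of $G$ has $t$ tiles, and thus
\[ \pi(G_0)+t\,\pi(H-C) ~=~ \pi(G) ~\ge~ t\,\pi(H) ~=~ t+t\,\pi(H-C). \]
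Hence $\pi(G_0)\ge t$, and $G_0$ has a $C$-decomposition.
\end{proof}

The \emph{rank} $\rk(F)$ of a multigraph $F$ is its number of vertices minus its number of components.

\begin{lemma}
\label{le:rank}
Let the subgraphs $F_1,\ldots,F_s$ partition the edges of $F$. Then $\sum_i\rk(F_i)\ge\rk(F)$, and
equality holds if and only if every cycle of $F$ lies in a single $F_i$.
\end{lemma}
\begin{proof}
The binary cycle space of $F$ has dimension $|E(F)|-\rk(F)$, and it contains the direct sum of the cycle
spaces of the $F_i$. This gives the inequality, with equality exactly if every cycle of $F$ belongs to
the direct sum. Since a proper subgraph of a cycle is a forest, a cycle belongs to the direct sum exactly
if it lies in a single $F_i$.
\end{proof}

The vertices of a hypergraph will be called \emph{nodes}. A hypergraph is \emph{$r$-partite} if its nodes
are divided into parts $V_1,\ldots,V_r$ so that every hyperedge contains exactly one node from every part.
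It is \emph{$n$-sparse} if its bipartite node--hyperedge incidence graph has no cycle of length at most
$2n$. A coloring of the hyperedges is \emph{proper} if intersecting hyperedges get different colors.
The following fact is standard.

\begin{lemma}
\label{le:sparse}
For all $r,n\ge2$ there exists an $n$-sparse $r$-partite hypergraph $Q$ in which every node has degree~$3$,
and whose hyperedges can be properly colored with three colors.
\end{lemma}
\begin{proof}
For a simple graph $F=(V,E)$, define $F'$ on the vertex set $V\times\mathbb{Z}_2^E$ by joining $(u,x)$ and
$(v,x+\chi_e)$ for all $e=uv\in E$ and all $x$. The projection $F'\to F$ is bijective on the edges at every
vertex. A cycle in $F'$ projects to a closed walk without backtracking that uses every edge an even number
of times. Hence the girth of $F'$ is at least twice the girth of $F$.

Start with $K_{r,3}$ and repeat this operation until the girth exceeds $2n$. The result is the incidence
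graph of $Q$: the preimages of the vertices in the class of size $r$ form the parts, and the preimages of
the other three vertices form the three color classes of hyperedges.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NP-hardness for trees with multiple edges}
\label{sec:trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section the underlying graph of $H$ is a tree, and $H$ is not a multiple of $P_2$ or $P_3$.
Let $m=|E(H)|$, and let $D\ge2$ be the diameter of $H$. A leaf is \emph{peripheral} if it is at distance
$D$ from some other vertex. We pick a peripheral leaf $z$ whose bundle has the smallest possible
multiplicity $\mu$. Let $p$ be the neighbor of $z$, and let $f$ be a vertex at distance $D$ from $z$.
The bundles at $z$ and at $f$ are distinct, and both have multiplicity at least $\mu$. Since $H$ is not a
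multiple of $P_3$, we get
\begin{equation}
\label{eq:mu}
m>2\mu, \qquad\text{and hence}\qquad q:=m/\gcd(m,\mu)\ge3.
\end{equation}
Note that $j\mu$ is divisible by $m$ if and only if $j$ is divisible by $q$. We reduce from the
following problem.
\begin{quote}
Problem: \xc{q}
\\[1.0ex]
Instance: A set $X$ and a family $\mathcal S$ of $q$-element subsets of $X$, such that every element lies
in at least one and at most three sets.
\\[1.0ex]
Question: Does some subfamily of $\mathcal S$ partition $X$?
\end{quote}
This problem is NP-hard for every $q\ge3$. Indeed, three-dimensional matching remains NP-hard if no
element occurs in more than three triples \cite[problem SP1]{GarJoh1979}, and we may replace every element
of the third coordinate by $q-2$ copies that lie in the same sets.

\subsection{Bodies and hubs}
A \emph{body} is a copy of $H-z$, and the copy of $p$ is its \emph{root}. A \emph{link} is a bundle of
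multiplicity~$\mu$. A body together with a link from its root to an outside vertex forms a copy of $H$.

\begin{lemma}
\label{le:body}
Let the body $R$ be an induced subgraph of $G$, and assume that all bundles that leave $R$ are links at its
root. Then every $H$-decomposition of $G$ has a tile that consists of one or more edges of $R$ and of one or
more entire links that leave $R$.
\end{lemma}
\begin{proof}
Let $K$ be a tile that contains an edge at the vertex $f$ of $R$. As $K$ has more vertices than $R$, it has
a vertex outside $R$. Let $y$ be any such vertex. The path in $K$ from $f$ to $y$ passes through the root,
which is at distance $D-1$ from $f$. Since $K$ has diameter $D$, vertex $y$ is adjacent to the root in $K$
and is a peripheral leaf of $K$. By the choice of $\mu$, its bundle in $K$ has at least $\mu$ edges and
hence is the entire link.
\end{proof}

A \emph{hub} is a multigraph $M$ with $q$ (not necessarily distinct) vertices called \emph{ports}, such that
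both $M$ and $M^+$ have $H$-decompositions. Here $M^+$ results from $M$ by joining each of the $q$ ports by
a link to a new leaf of its own.

\begin{lemma}
\label{le:hub}
There exists a hub. If $H$ is simple, then there exists a simple hub.
\end{lemma}
\begin{proof}
Take a set $V$ of $|V(H)|+1$ vertices, and regard multigraphs on $V$ as elements of the free abelian group
generated by the pairs in $V$. Let $\mathcal L$ be the subgroup generated by the copies of $H$. Call an
integer $\nu$ \emph{movable} if $\nu(e-e')\in\mathcal L$ for all pairs $e,e'$.

We claim that all multiplicities in $H$ are movable. Dismantle $H$ by repeatedly deleting a leaf. Consider
the step that deletes leaf $b$ with its bundle $ab$ of multiplicity $\nu$. The other bundles $bc$ of $H$ at
$b$ were deleted earlier, so that by induction their multiplicities $\nu_c$ are movable. Given distinct
$x,y,y'\in V$, choose an injection $\psi:V(H)\to V-\{y'\}$ with $\psi(a)=x$ and $\psi(b)=y$. Moving $b$ from
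$y$ to $y'$ gives a second copy of $H$, and the difference of the two copies is
\[ \nu\,(xy-xy')+\sum_c\nu_c\,\bigl(\psi(c)y-\psi(c)y'\bigr). \]
Thus $\nu(xy-xy')\in\mathcal L$. As any two pairs are connected by a chain of intersecting pairs, $\nu$ is
movable.

Now fix a copy of $H$ on $V$, and write it as $R+\mu e$ for a body $R$ and a pair $e$. By the claim this
copy is congruent to $me$ modulo $\mathcal L$. Hence $me\in\mathcal L$, then $q\mu e\in\mathcal L$, and
finally $qR\in\mathcal L$. In other words, $M=M'+qR$ for two multigraphs $M$ and $M'$ that are sums of copies
of $H$. We put all $q$ ports at the root of $R$. Then $M$ is decomposable, and $M^+$ splits into $M'$ and
$q$ copies of $H$.

If $H$ is simple, then $\mu=1$ and $q=m$. In this case we start from a copy $H_0$ of $H$. For every edge $e$
of $H_0$ we choose an end of $e$ as a port, and we attach a new body with its root at this port. In $M$ every
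body is completed by its edge $e$. In $M^+$ every body is completed by its link, and $H_0$ forms one further
tile.
\end{proof}

\subsection{The reduction}
From an instance $(X,\mathcal S)$ of \xc{q} we build a multigraph $G$.
\begin{itemize}
\item For every set $S\in\mathcal S$ we take a new hub $M_S$, and we assign its $q$ ports to the $q$ elements
of $S$.
\item For every element $u\in X$ we take a new body $R_u$.
\item For every pair $u\in S$ we take a new body $R_{u,S}$. Its root is joined by an \emph{inner link} to the
root of $R_u$, and by an \emph{outer link} to the port of $M_S$ that is assigned to $u$.
\end{itemize}

\begin{lemma}
\label{le:tree.1}
If a subfamily $\mathcal C\subseteq\mathcal S$ partitions $X$, then $G$ has an $H$-decomposition.
\end{lemma}
\begin{proof}
For $S\in\mathcal C$ we decompose $M_S$. For every $u\in S$ we complete $R_{u,S}$ by its outer link, and we
complete $R_u$ by the inner link of $R_{u,S}$. For $S\notin\mathcal C$ we decompose $M_S$ together with its
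$q$ outer links, and we complete every $R_{u,S}$ by its inner link. Every edge is used exactly once.
\end{proof}

\begin{lemma}
\label{le:tree.2}
If $G$ has an $H$-decomposition, then some subfamily of $\mathcal S$ partitions $X$.
\end{lemma}
\begin{proof}
For each of the bodies $R_u$ and $R_{u,S}$ we select a tile as in Lemma~\ref{le:body}. These tiles are
pairwise distinct. Let $G'$ result from $G$ by deleting their edges. Then $G'$ is decomposable, so that the
number of edges in each of its components is divisible by $m$. Every inner or outer link either disappears
or \emph{survives} entirely in $G'$.

Suppose that the outer link of $R_{u,S}$ survives. Then the tile selected for $R_{u,S}$ has only the inner
link at its disposal. As it has $m$ edges, it consists of this link and the whole body. The root of $R_{u,S}$
therefore is a leaf of $G'$. Consequently $M_S$ together with its $j$ surviving outer links is a union of
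components of $G'$. Since $m$ divides $|E(M_S)|$, it divides $j\mu$. Hence $j=0$ or $j=q$.

Next consider an element $u$ that lies in $d\le3$ sets. Its $d+1$ bodies and its $2d$ inner and outer links
have $(d+1)(m-\mu)+2d\mu$ edges. The selected tiles remove exactly $(d+1)m$ of them, and $(d-1)\mu$ edges
remain. Those remaining edges that are not in outer links form a union of components of $G'$. Their number
is at most $2\mu<m$ by \eqref{eq:mu}, and so it is zero. Hence exactly $d-1$ of the $d$ outer links of $u$
survive. This means that the sets $S$ without surviving outer links partition $X$.
\end{proof}

Lemmas~\ref{le:tree.1} and~\ref{le:tree.2} together give the main result of this section.
\begin{theorem}
\label{th:trees}
If the underlying graph of $H$ is a tree and if $H$ is not a multiple of $P_2$ or $P_3$, then \dec{H} is
NP-hard. \qed
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
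\section{NP-hardness for patterns with cycles}
\label{sec:cycles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We turn to patterns that contain a cycle of length at least three. Section~\ref{ssec:coloring} introduces
an auxiliary coloring problem, Section~\ref{ssec:2conn} reduces it to \dec{H} for $2$-connected $H$, and
Section~\ref{ssec:blocks} deals with patterns that have several blocks.

\subsection{A coloring problem on sparse hypergraphs}
\label{ssec:coloring}
Let $r,n\ge2$ be fixed integers.
\begin{quote}
Problem: $(r,n)$-\elc
\\[1.0ex]
Instance: An $n$-sparse $r$-partite hypergraph with parts $V_1,\ldots,V_r$; for every node $w$ a non-empty
list $\Lambda(w)\subseteq\{1,2,3\}$ whose size equals the degree of $w$.
\\[1.0ex]
Question: Can the hyperedges be colored so that at every node $w$, every color in $\Lambda(w)$ occurs exactly
once?
\end{quote}

\begin{lemma}
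\label{le:coloring}
For all $r,n\ge2$, the problem $(r,n)$-\elc{} is NP-hard.
\end{lemma}
\begin{proof}
Fiala \cite{Fiala2003} proved that the following problem is NP-complete: given a cubic bipartite graph $F$
in which some edges are precolored with colors from $\{1,2,3\}$, decide whether the precoloring extends to a
proper edge coloring of $F$ with these three colors.

Let $Q$ be the hypergraph from Lemma~\ref{le:sparse}. All its parts have the same size $N$. We derive two
gadgets from $Q$.
\begin{itemize}
\item The \emph{edge gadget} results by deleting one hyperedge, whose $r$ nodes become the \emph{terminals}.
In a proper $3$-coloring of this gadget, every color class covers the $N-1$ non-terminals of every part. It
covers the terminal of a part exactly if it has $N$ hyperedges. Hence all terminals miss the same color.
\item The \emph{vertex gadget of type $j$} results by deleting one node of part $j$. The three hyperedges
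through this node are kept and become \emph{loose}. In a proper $3$-coloring of this gadget every color class
has $N$ hyperedges, as one sees in any other part. Exactly $N-1$ of them have a node in part $j$. Hence the
loose hyperedges have three different colors.
\end{itemize}
By permuting the colors of $Q$, we can realize every missing color in the edge gadget, and every assignment
of three different colors to the loose hyperedges of a vertex gadget.

Let $U$ and $U'$ be the two sides of $F$. Every vertex in $U$ gets a vertex gadget of type~$1$, and every
vertex in $U'$ gets one vertex gadget of each type $2,\ldots,r$. In each of these gadgets we assign the three
loose hyperedges to the three edges of $F$ at the corresponding vertex. Thus every edge $e$ of $F$ owns one
loose hyperedge of each type. If $e$ is not precolored, we take a new edge gadget, and for every $j$ we add
its terminal in part $j$ to the loose hyperedge of type $j$ owned by $e$. If $e$ is precolored with $i$, we
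instead complete each of the $r$ loose hyperedges by a new node with list $\{i\}$. All other nodes have
degree $3$ and get the list $\{1,2,3\}$. By the properties of the gadgets, this instance has a solution if and
only if the precoloring of $F$ extends.

It remains to check that the hypergraph is $n$-sparse. A cycle of the incidence graph inside a single gadget
is also a cycle for $Q$. Every other cycle enters and leaves some vertex gadget through two different loose
hyperedges. Its segment inside this gadget together with the deleted node yields a cycle in the incidence
graph of $Q$ that is not longer.
\end{proof}

\subsection{Two-connected patterns}
\label{ssec:2conn}
In this subsection $H$ is $2$-connected, with $n\ge3$ vertices and $m$ edges. We fix a vertex $v$ of minimum
degree $\delta$, and we call the neighbors of $v$ \emph{marked}.

\begin{lemma}
\label{le:split}
The multigraph $H-v$ is the union of two connected subgraphs $L$ and $T$ that share exactly one vertex $b$,
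such that the following holds.
\begin{itemize}
\item[(a)] Vertex $b$ is marked, and $L$ contains at least one further marked vertex.
\item[(b)] No marked vertex is a cut vertex of $L$.
\item[(c)] Every component of $T-b$ contains a marked vertex. (Possibly $T$ consists of $b$ alone.)
\end{itemize}
\end{lemma}
\begin{proof}
Choose a marked vertex $b$ and a component $C$ of $H-v-b$ so that $C$ has as few vertices as possible. Let $L$
be induced by $C$ and $b$, and let $T=H-v-C$. Both are connected, since $H-v$ is connected. As $b$ is not a cut
vertex of $H$, every component of $H-v-b$ contains a marked vertex. This gives (a) and (c). Clearly $b$ is not a
cut vertex of $L$. If a marked vertex $c$ in $C$ were a cut vertex of $L$, then a component of $L-c$ that avoids
$b$ would be a component of $H-v-c$ with fewer vertices than $C$.
\end{proof}

Let $a_1=b,a_2,\ldots,a_r$ be the marked vertices of $L$, where $r\ge2$. From an instance of $(r,n)$-\elc{}
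with $t$ hyperedges we build a multigraph $G$. The nodes of the hypergraph are among its vertices.
\begin{itemize}
\item For every hyperedge $e$ we create a copy $L_e$ of $L$, called a \emph{lobe}. The role of $a_j$ is played by
the node of $e$ in $V_j$, and all other vertices are new.
\item For every node $w\in V_1$ and every $i\in\Lambda(w)$ we create a copy $T_{w,i}$ of $T$, called a
\emph{tail}. The role of $b$ is played by $w$, and all other vertices are new. Every copy $y\ne w$ of a marked
vertex in $T_{w,i}$ gets the list $\Lambda(y)=\{i\}$.
\item We create three \emph{apexes} $x_1,x_2,x_3$. For every copy $y$ of a marked vertex $a$ and every
$i\in\Lambda(y)$, we join $x_i$ and $y$ by as many edges as there are between $v$ and $a$ in $H$.
\end{itemize}
Let $W=G-\{x_1,x_2,x_3\}$. Its edges are partitioned by the $t$ lobes and the $t$ tails, which we jointly call
\emph{pieces}. Let $\varphi:G\to H$ be the homomorphism that maps the apexes to $v$ and every other vertex to
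its original. We put $k(y)=|\Lambda(y)|$ if $\varphi(y)$ is marked, and $k(y)=1$ for all other vertices of $W$.
For an apex, $k(x_i)$ is the number of nodes $w\in V_1$ with $i\in\Lambda(w)$. Since the degrees in every part
$V_j$ add up to $t$, we have
\begin{equation}
\label{eq:fibres}
\sum_{y:\,\varphi(y)=a}k(y)=t \qquad\text{for every vertex $a$ of $H$.}
\end{equation}
Consequently the degrees of the apexes add up to $t\delta$, and $G$ has $tm$ edges.

\begin{lemma}
\label{le:short}
Every cycle of length at most $n$ in $W$ lies in a single piece.
\end{lemma}
\begin{proof}
A tail meets the rest of $W$ in only one vertex, so that a cycle with an edge in a tail stays in this tail.
A cycle through several lobes splits into $s$ maximal segments inside lobes, with $2\le s\le n$. Consecutive
segments lie in different lobes, and the $s$ junctions are distinct nodes. This yields a closed walk of length
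$2s$ without backtracking in the incidence graph, which contradicts $n$-sparseness.
\end{proof}

\begin{lemma}
\label{le:cycle.1}
If the coloring instance has a solution, then $G$ has an $H$-decomposition in which $\varphi$ maps every tile
isomorphically onto $H$ and in which every vertex $y$ lies in exactly $k(y)$ tiles.
\end{lemma}
\begin{proof}
Consider a hyperedge $e$ with color $i$, and let $w$ be its node in $V_1$. We form a tile from $L_e$, from
$T_{w,i}$, and from the bundles that join $x_i$ to the marked vertices of these two pieces. At every node, every
color on its list occurs exactly once. Hence every tail and every bundle at an apex is used exactly once, and
the vertices lie in the stated numbers of tiles.
\end{proof}

\begin{lemma}
\label{le:cycle.2}
If $G$ has an $H$-decomposition, then the coloring instance has a solution.
\end{lemma}
\begin{proof}
The decomposition has $t$ tiles. We count first edges, then vertices, and then ranks.

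\emph{Edges.} Suppose that some tile avoids the apexes. Any two of its edges lie on a common cycle of length at
most $n$. By Lemma~\ref{le:short} the tile then lies in a single piece, which is impossible as pieces have fewer
than $n$ vertices. So every tile contains an apex. Every apex in a tile has degree at least $\delta$ in this tile,
and the apexes have total degree $t\delta$. Hence every tile $K$ contains exactly one apex $x_i$, and we call $i$
the \emph{color} of $K$. The subgraph $K^-=K-x_i$ of $W$ is connected and has $n-1$ vertices.

\emph{Vertices.} Every vertex $y$ of $W$ lies in at least $k(y)$ tiles: it has an incident edge, and if it has a
list, then it lies in a tile of color $i$ for every $i\in\Lambda(y)$. By \eqref{eq:fibres} these lower bounds add up
to $t(n-1)$, which is the total number of vertices in the subgraphs $K^-$. All these bounds therefore are tight:
\begin{itemize}
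\item[(i)] Every vertex of $W$ that is not a node lies in exactly one tile.
\item[(ii)] Every node $w$ lies in exactly one tile of each color in $\Lambda(w)$, and in no other tile.
\end{itemize}

\emph{Ranks.} By Lemmas~\ref{le:short} and~\ref{le:rank}, every tile $K$ satisfies
$\sum_P\rk(K\cap P)=\rk(K^-)=n-2$, where $P$ runs through the pieces. Since also $\rk(L)+\rk(T)=n-2$, we get
\[ \sum_P\sum_K\rk(K\cap P) ~=~ t(n-2) ~=~ \sum_P\rk(P). \]
Lemma~\ref{le:rank} gives $\sum_K\rk(K\cap P)\ge\rk(P)$ for every piece $P$. Hence equality holds throughout, and
every cycle in a piece lies in a single tile. In particular, every block of a lobe lies in a single tile. By
Lemma~\ref{le:split}(b) the cut vertices of a lobe are not nodes, and so by (i) two blocks of a lobe with a common
vertex lie in the same tile. We conclude that every lobe lies entirely in one tile.

Next we show that every tile $K$ contains a lobe. Otherwise the connected subgraph $K^-$ consists of edges from
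the tails at a single node $w$. Consider a component of $T_{w,j}-w$. By (i), all edges of $G$ that touch this
component lie in one tile. By Lemma~\ref{le:split}(c) one of these edges goes to $x_j$, so that this tile has
color $j$. Thus all edges of $T_{w,j}$ lie in tiles of color $j$. If $K$ has color $i$, then this forces
$K^-\subseteq T_{w,i}$. But a tail has fewer than $n-1$ vertices.

As there are $t$ tiles and $t$ lobes, every tile contains exactly one lobe. We give every hyperedge $e$ the color
of the tile that contains $L_e$. The $|\Lambda(w)|$ lobes at a node $w$ lie in different tiles, and by (ii) their
colors are exactly the colors in $\Lambda(w)$.
\end{proof}

\subsection{Patterns with several blocks}
\label{ssec:blocks}
Now let $H$ be an arbitrary multigraph with a cycle of length at least three. Among its $2$-connected blocks we
choose a block $B$ with the maximum number of edges. For $a\in V(B)$, let $H_a$ be the component of $H-E(B)$ that
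contains $a$. As $B$ is a block, these components are pairwise distinct. Let $H'$ be the (possibly empty) union of
the components of $H$ that do not contain $B$.

We apply the construction of Section~\ref{ssec:2conn} to the pattern $B$. This gives a multigraph $G_0$ with
$t\,|E(B)|$ edges, a homomorphism $\varphi:G_0\to B$, and numbers $k(y)$. At every vertex $y$ of $G_0$ we attach
$k(y)$ new copies of $H_{\varphi(y)}$, in which $y$ plays the role of $\varphi(y)$. Furthermore we add $t$ disjoint
copies of $H'$. Call the result $G$, and extend $\varphi$ to a homomorphism $G\to H$ in the obvious way.

\begin{lemma}
\label{le:blocks}
The multigraph $G$ has an $H$-decomposition if and only if the coloring instance has a solution. In that case
there is a decomposition in which $\varphi$ maps every tile isomorphically onto $H$.
\end{lemma}
\begin{proof}
If the coloring instance has a solution, we take the $B$-decomposition of $G_0$ from Lemma~\ref{le:cycle.1}. We
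extend each of its $t$ tiles by one attached copy at each of its vertices, and by one copy of $H'$. Since every
vertex $y$ lies in exactly $k(y)$ tiles, this can be done so that all edges are used exactly once.

Conversely, consider an $H$-decomposition of $G$. By \eqref{eq:fibres}, the blocks of $G$ outside $G_0$ consist of
$t$ copies of every block of $H$ other than $B$; in particular there are $t$ tiles. Let $s\ge1$ be the number of
blocks of $H$ that are isomorphic to $B$. The tiles provide $ts$ edge-disjoint copies of $B$, each inside a block of
$G$. By the choice of $B$, a block outside $G_0$ can only contain a copy of $B$ if it is equal to this copy. So at
most $t(s-1)$ of the copies lie outside $G_0$, and at least $t$ of them lie in $G_0$. These form a
$B$-decomposition of $G_0$, and Lemma~\ref{le:cycle.2} applies.
\end{proof}

Note that $\varphi$ maps every bundle of $G$ onto a bundle of $H$ with the same multiplicity. If some edges of $H$
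carry directions or colors that the tiles have to respect, we can therefore copy them to $G$ bundle by bundle.
The decomposition in Lemma~\ref{le:blocks} that arises from a coloring respects them. In the other direction we
simply ignore them. Together with Lemma~\ref{le:coloring} this proves the following theorem.

\begin{theorem}
\label{th:cycles}
If $H$ contains a cycle of length at least three, then \dec{H} is NP-hard, even for inputs that come with a
homomorphism to $H$. The same holds for every pattern that results from such an $H$ by directing or coloring some
of its edges. \qed
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The polynomial cases and the classification}
\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The connected patterns that are not covered by Theorems~\ref{th:trees} and~\ref{th:cycles} are handled by a
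folklore argument.

\begin{lemma}
\label{le:easy}
If $H$ is a multiple of $P_2$ or $P_3$, then \dec{H} is polynomially solvable.
\end{lemma}
\begin{proof}
Let $\mu$ be the common multiplicity in $H$. All multiplicities in the input must be divisible by $\mu$, and after
dividing them by $\mu$ we may assume $\mu=1$. For $P_2$ nothing remains to be checked. For $P_3$ we need a perfect
matching in the graph on $E(G)$ in which two edges are adjacent if they have exactly one common end. This can be
decided in polynomial time \cite{Edmonds1965}.
\end{proof}

Theorems~\ref{th:trees} and~\ref{th:cycles} and Lemmas~\ref{le:component} and~\ref{le:easy} combine into our main
result.

\begin{theorem}
\label{th:main}
If some component of $H$ is not a multiple of $P_2$ or $P_3$, then \dec{H} is NP-complete. In particular, for
connected $H$ the problem is polynomially solvable if $H$ is a multiple of $P_2$ or $P_3$, and NP-complete in all
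other cases. \qed
\end{theorem}

For simple $H$ all our reductions produce simple graphs, provided that we use the simple hubs from
Lemma~\ref{le:hub}. Hence the theorem of Dor \& Tarsi \cite{DorTar1997} is contained in our proof. Our last result
shows that, in contrast to the situation for simple graphs \cite{BryLon2009}, easy components may add up to a hard
pattern.

\begin{theorem}
\label{th:disconnected}
If $H$ is the disjoint union of $P_3$ and a triple edge, then \dec{H} is NP-complete.
\end{theorem}
\begin{proof}
We reduce from \xc{3}, where we may assume $|X|=3N$. For every set $S$ we create a vertex $x_S$ with a pendant
triple edge. For every element $u$ that lies in $d_u$ sets we create a vertex $y_u$ with a pendant bundle of
$d_u-1\le2$ edges (which is absent if $d_u=1$). Whenever $u\in S$, we join $x_S$ and $y_u$ by a single
\emph{incidence edge}. Finally we add $3|\mathcal S|$ isolated triple edges and $|\mathcal S|-N$ isolated copies
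of $P_3$. The resulting multigraph has $5t$ edges, where $t=4|\mathcal S|-N$.

Suppose that $\mathcal C\subseteq\mathcal S$ partitions $X$. For $S\in\mathcal C$ we pair the three pendant edges at
$x_S$ with the three incidence edges at $x_S$. For every $u$ we pair the pendant edges at $y_u$ with the $d_u-1$
remaining incidence edges at $y_u$. This gives $3|\mathcal S|$ copies of $P_3$ and leaves $|\mathcal S|-N$ pendant
triple edges. Each of these is completed to a tile by one of the isolated components.

Conversely, in an $H$-decomposition exactly $t$ of the $4|\mathcal S|$ triple edges serve as the triple edge of a
tile. The edges of the other $N$ triple edges lie in copies of $P_3$. Hence these triple edges are not isolated, and
they belong to $N$ sets $S$. For each of these sets, the three pendant edges at $x_S$ use up all three incidence edges
at $x_S$. The pendant edges at $y_u$ use up $d_u-1$ of the $d_u$ incidence edges at $y_u$. Thus every element lies in
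at most one of the $N$ sets, and these sets partition $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
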